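\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Pd}{\dim_{\mathrm{P}}}
\newcommand{\Ld}{\dim_{\mathrm{LR}}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{How small is the heavy part of a planar set?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\R^2$ be a $t$-dimensional set, and let $s>\max\{t-1,0\}$. We estimate the Hausdorff dimension of the part of $K$ covered, in a generic direction, by lines meeting $K$ in dimension at least $s$. D\k{a}browski, Orponen and Wang proved the bound $t-s$ for compact sub-uniformly distributed sets, and suspected that it is not sharp.

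We lower the bound to $\frac13(4t-4s-1)$ for all such sets. For Ahlfors-regular sets, and in fact for arbitrary sets of packing dimension $t$, we lower it to $2t-2s-1$. The second bound also holds whenever the covering numbers of $K$ are at most $r^{-t}$ on long ranges of scales, and under this hypothesis it is sharp.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper originates in the following theorem of Marstrand \cite{Mar}, see \cite[Theorem 10.10]{Mat95}.

\begin{thm}[Marstrand]\label{t:mar}
Let $1<t<2$, and let $B\subset\R^2$ be a Borel set with $0<\mathcal H^t(B)<\infty$. For almost every $e\in S^1$, the lines $\ell$ parallel to $e$ with $\Hd(B\cap\ell)=t-1$ form a family of positive measure.
\end{thm}

Some lines may meet $B$ in a set of larger dimension. Mattila \cite[Section 6.4]{Mat15} asked how much of $B$ the atypical lines can cover. We use the terminology of D\k{a}browski, Orponen and Wang \cite{DOW}, and write $\ell_{e,z}$ for the line through $z$ with direction $e$.

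\begin{definition}
For $K\subset\R^2$, $e\in S^1$ and $s>0$, the \emph{$s$-heavy part} of $K$ in direction $e$ is
\[ H(K,e,s):=\{z\in K:\Hd(K\cap\ell_{e,z})\ge s\}. \]
We let $\mathfrak h(K,s)$ be the least $h\geq 0$ such that $\Hd H(K,e,s)\le h$ for almost every $e$.
\end{definition}

If one only knows that $\Hd K=t\in[1,2]$, the problem was settled in \cite{DOW}. For $s>\frac13(2t-1)$ the heavy part is empty in almost every direction, and for $t-1<s\le\frac13(2t-1)$ the sharp bound is $\min\{2t-3s,t\}$. Regular sets behave better. For Ahlfors $t$-regular sets and $s>t-1$, D\k{a}browski \cite{Dab} proved that $\mathfrak h(K,s)\le1$. This was improved in \cite{DOW} to
\begin{equation}\label{e:DOW}
\mathfrak h(K,s)\le\max\{t-s,0\},
\end{equation}
for the larger class of compact sub-uniformly distributed sets (Definition \ref{d:sub}). The authors of \cite{DOW} suspected that \eqref{e:DOW} is not sharp in the range $t-1<s\le\frac13(2t-1)$, in either class. We confirm this for both classes.

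Our main result needs no uniformity, only upper bounds for the dyadic covering numbers $|K|_r$.

\begin{definition}
The \emph{long-range box dimension} of a bounded set $K$ is
\[ \Ld K:=\lim_{\theta\to0}\,\liminf_{\delta\to0}\,\sup_{\delta\le r\le\delta^\theta}\frac{\log|K|_r}{\log(1/r)}. \]
\end{definition}

This number lies between the lower and upper box dimensions of $K$. In particular it equals $t$ if $K$ is Ahlfors $t$-regular. We write $\Pd$ for packing dimension.

\begin{thm}\label{t:main}
Let $K\subset\R^2$ and $t\in(0,2)$. Assume either that $\Pd K\le t$, or that $K$ is bounded and $\Ld K\le t$. If $\max\{t-1,0\}<s\le1$, then
\begin{equation}\label{e:main}
\mathfrak h(K,s)\le\max\{2t-2s-1,0\}.
\end{equation}
More generally, if $u\in(0,1]$ and $u>t-s$, then
\[ \Hd H(K,e,s)\le\max\{2t-2s-u,0\}\qquad\text{for $\mathcal H^u$ almost every }e\in S^1. \]
\end{thm}

No measurability of $K$ is assumed. The bound \eqref{e:main} equals $1$ at $s=t-1$. It equals $s$, the contribution of a single line, at $s=\frac13(2t-1)$. Between these values it is attained.

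\begin{thm}\label{t:example}
Let $\max\{t-1,0\}<s<\frac13(2t-1)$. There is a compact sub-uniformly distributed set $K\subset\R^2$ with $\Hd K=\Ld K=t$ and $\mathfrak h(K,s)=2t-2s-1$.
\end{thm}

\begin{remark}
Letting $s\searrow t-1$ in \eqref{e:main} extends D\k{a}browski's bound to every set with $\Hd K=\Pd K=t\in[1,2)$. In almost every direction, the lines with $\Hd(K\cap\ell)>t-1$ cover a part of $K$ of dimension at most $1$.
\end{remark}

\subsection{Sub-uniformly distributed sets}
The following class was introduced in \cite{DOW}.

\begin{definition}\label{d:sub}
A bounded set $K\subset\R^d$ is \emph{sub-uniformly distributed} if there is $C>0$ such that $|K\cap Q|_r\le C|K|_r/|K|_R$ for all dyadic $r\le R$ and all dyadic $R$-cubes $Q$.
\end{definition}

Such a set may have $\Ld K>\Hd K$. We can still improve \eqref{e:DOW} under its original hypotheses.

\begin{thm}\label{t:sub}
Let $K\subset\R^2$ be compact and sub-uniformly distributed, with $\Hd K=t\in(0,2)$. If $\max\{t-1,0\}<s\le1$, then
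\[ \mathfrak h(K,s)\le\max\{\tfrac13(4t-4s-1),0\}. \]
\end{thm}

\begin{remark}
Put $\kappa:=s-(t-1)>0$. The bounds in \eqref{e:DOW}, Theorem \ref{t:sub} and Theorem \ref{t:main} are respectively
\[ 1-\kappa,\qquad 1-\tfrac43\kappa,\qquad 1-2\kappa. \]
So the best coefficient of $\kappa$ is exactly $2$ for compact sub-uniformly distributed sets with $\Ld K=\Hd K$. Without this equality it lies in $[\frac43,2]$. We expect it to be $2$, but have not been able to prove this.

The sets in Theorem \ref{t:example} have upper box dimension larger than $t$. We therefore make no claim that \eqref{e:main} is sharp for packing dimension, or for Ahlfors-regular sets. Also, the proof of \eqref{e:DOW} allows the slices to be measured by lower box dimension, whereas ours needs their Hausdorff dimension.
\end{remark}

\subsection{Further literature}
The proof of \eqref{e:DOW} follows a normalised incidence count through the scales, and applies the high-low method at a well-chosen scale. We keep this outline, but replace the high-low method by the Furstenberg set theorem of Ren and Wang \cite{RW}, applied in rectangles of every eccentricity.

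These rectangles, and the uniformisation which attaches a branching function to them, come from the work of Cohen, Pohoata and Zakharov \cite{CPZ}. Selecting intervals on which a branching function is superlinear is a standard device, see \cite{OS23,RW}. Our key estimate, Proposition \ref{p:key}, was suggested by the density theorems for sums of integer sequences of Besicovitch \cite{Bes} and Mann \cite{Mann}. Other Szemer\'edi--Trotter type estimates for tubes have been derived from \cite{RW} in \cite{DW,WW}.

Li and Taylor \cite{LT} recently used a quantitative form of \eqref{e:DOW} to study visible parts. Orponen and Shmerkin \cite{OS26}, and Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ}, obtained Furstenberg estimates stronger than those of \cite{RW} when the sets on the lines are spread out, for instance uniformly perfect. Heavy slices need not have this property.

\section{Notation and preliminaries}

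\begin{notation}
We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ with $C$ independent of the small scale under consideration. When a scale $\Delta$ tends to zero, $X\lessapprox Y$ means $X\le\Delta^{-o(1)}Y$, and $X\approx Y$ means $X\lessapprox Y\lessapprox X$. For a function $A$ we abbreviate $A[r,r']:=A(r')-A(r)$. A non-vertical line is identified with the affine function whose graph it is, and also with its (slope, intercept) pair.

A non-empty bounded set $P$ is a \emph{$(\delta,\sigma,C)$-set} if $|P\cap Q|_\delta\le Cr^\sigma|P|_\delta$ for every dyadic cube $Q$ of side $r\in[\delta,1]$.
\end{notation}

The following is \cite[Theorem 4.1]{RW}, after point-line duality and after pigeonholing the cardinalities of the sets $X(\lambda)$.

\begin{thm}[Ren--Wang]\label{t:RW}
Given $\sigma\in(0,1]$, $\tau\in(0,2]$ and $\epsilon>0$, there is $\eta>0$ such that the following holds for all small $\delta\in2^{-\N}$. Let $L\subset[0,1)^2$ be a $(\delta,\tau,\delta^{-\eta})$-set of lines. For each $\lambda\in L$, let $X(\lambda)\subset[0,1)$ be a $(\delta,\sigma,\delta^{-\eta})$-set with $|X(\lambda)|_\delta\ge M$. Then
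\[ |\{(x,\lambda(x)):\lambda\in L,\ x\in X(\lambda)\}|_\delta\ge\delta^{\epsilon-\min\{\tau,(\sigma+\tau)/2,1\}}M. \]
\end{thm}

We use three further facts.
\begin{itemize}
\item Compact sub-uniformly distributed sets have equal Hausdorff and lower box dimensions \cite[Section 4]{DOW}.
\item Sub-uniform distribution and $\Ld$ are preserved by bi-Lipschitz maps, since these change covering numbers by bounded factors.
\item (Discrete Frostman lemma, see \cite[Proposition A.1]{FO}.) If $X\subset[0,1)^d$ is any set with $\mathcal H^\sigma_\infty(X)\ge c>0$, and $\delta>0$, then $X$ carries a finitely supported probability measure which gives mass $\lesssim c^{-1}r^\sigma$ to every dyadic cube of side $r\ge\delta$.
\end{itemize}

\subsection{Uniformisation}
In the next lemma $\Delta\to0$, while $M$ and $D$ stay fixed.

\begin{lemma}\label{l:unif}
Let $\mathcal F$ be a family of $M$ random variables on a finite probability space, each taking at most $\Delta^{-D}$ values. There are an event $\Omega'$ with $\PP(\Omega')\approx1$ and numbers $q_V\in[\Delta^{D+1},1]$ such that
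\[ \PP(\Omega'\cap\{V=v\})\approx\PP(V=v)\approx q_V \]
for every $V\in\mathcal F$ and every value $v$ taken by $V$ on $\Omega'$.
\end{lemma}

\begin{proof}
Discard the outcomes at which some $V$ takes a value of probability less than $\Delta^{D+1}$. This removes probability at most $M\Delta$. Dyadic pigeonholing gives an event of probability $\pi\gtrsim(\log\frac1\Delta)^{-M}$ on which every value of every $V$ has probability in $[q_V,2q_V]$. On this event $V$ takes at most $1/q_V$ values.

Now repeatedly delete any level set $\{V=v\}$ whose remaining probability is positive but smaller than $\pi q_V/(2M)$. The total probability deleted is at most $\pi/2$. Let $\Omega'$ be what remains.
\end{proof}

\section{An incidence estimate at extremal scales}\label{s:inc}

Fix $p\in\N$, and let $\Delta\in2^{-\N}$ tend to zero along a sequence. For each $\Delta$, suppose we are given a finite probability space carrying a random line $\ell$ with slope $m\in[0,1)$, and two random points
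\[ z=(x,y),\qquad\hat z=(\hat x,\hat y) \]
in $\ell\cap[0,1)^2$. Every object defined below for $(z,\ell)$ has a counterpart for $(\hat z,\ell)$, marked with a hat, and the results apply to both pairs. In this section implicit constants may depend on $p$. Constants named $C$ depend neither on $p$ nor on the random variables.

\subsection{Branching functions}
Let $[v]_j$ be the largest integer multiple of $\Delta^j$ not exceeding $v$, and put $x_a:=[x]_a$ and $m_b:=[m]_b$. For integers $a,b\ge0$ with $a+b\le p$, define
\[ w_{a,b}:=(x_a,m_b,[\ell(x_a)]_{a+b}),\qquad W_{a,b}:=(w_{a',b'})_{a'\le a,\,b'\le b}. \]
Thus $w_{a,b}$ specifies a $\Delta^a\times\Delta^{a+b}$ rectangle around $z$, aligned with $\ell$. The variable $W_{0,n}=\hat W_{0,n}$ records the dyadic $\Delta^n$-square containing the parameters of $\ell$.

We say that $V$ \emph{determines} $V'$ if each value of $V$ occurs together with $O(1)$ values of $V'$. The identity
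\[ \ell(x_{a'})=\ell(x_a)+m_b(x_{a'}-x_a)+O(\Delta^{a+b}),\qquad a\le a', \]
gives the following relations.
\begin{itemize}
\item[(D1)] $w_{a,b}$ determines $W_{a,b}$.
\item[(D2)] $(W_{a,b+1},x_{a+1})$ determines $W_{a+1,b}$, and $(W_{a+1,b},m_{b+1})$ determines $W_{a,b+1}$.
\item[(D3)] $(W_{0,n},x_a)$ determines $W_{a,n-a}$. Also, $W_{n,0}$ and the dyadic $\Delta^n$-square containing $z$ determine each other.
\end{itemize}

Apply Lemma \ref{l:unif} to all tuples formed from the variables $W_{a,b},\hat W_{a,b},x_a,\hat x_a,m_b$. From now on we only consider values taken on $\Omega'$. After passing to a subsequence, the limits
\[ \HH(V):=\lim_{\Delta\to0}\frac{\log q_V}{\log\Delta} \]
exist. They are also the limits of the Shannon entropies of $V$ conditioned on $\Omega'$, divided by $\log(1/\Delta)$. Hence $\HH(V\mid V'):=\HH(V,V')-\HH(V')$ obeys the usual entropy inequalities. By Lemma \ref{l:unif}, \emph{every} value of $V'$ occurs together with $\approx\Delta^{-\HH(V\mid V')}$ values of $V$.

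Put $f(a,b):=\HH(W_{a,b})$, so that $f(0,0)=0$. Using (D2), define
\begin{align*}
\alpha(a,b)&:=\HH(W_{a+1,b}\mid W_{a,b+1})=\HH(x_{a+1}\mid W_{a,b+1}),\\
\beta(a,b)&:=\HH(W_{a,b+1}\mid W_{a+1,b})=\HH(m_{b+1}\mid W_{a+1,b}).
\end{align*}
These numbers lie in $[0,1]$, and the chain rule gives
\begin{equation}\label{e:chain}
f(a+1,b)-f(a,b+1)=\alpha(a,b)-\beta(a,b).
\end{equation}
For $0\le r\le n\le p$, set
\[ A_n(r):=\sum_{a<r}\alpha(a,n-1-a),\qquad B_n(r):=\sum_{b<r}\beta(n-1-b,b). \]
Roughly speaking, $A_n$ is the branching function of the points on a $\Delta^n$-tube, and $B_n$ is that of the tubes through a $\Delta^n$-square. Conditioning reduces entropy, so $\alpha(a,b)$ is non-increasing in $b$ and $\beta(a,b)$ is non-increasing in $a$. Therefore
\begin{equation}\label{e:mono}
A_{n}[r,r']\le A_{n'}[r,r'],\qquad B_{n}[r,r']\le B_{n'}[r,r'],\qquad r\le r'\le n'\le n.
\end{equation}

By \eqref{e:chain}, the quantity
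\[ J(n):=f(a,b)-A_n(a)-B_n(b),\qquad a+b=n, \]
depends only on $n$. It will play the role that the incidence quotient has in \cite{DOW}. The branching functions of the points and of the lines are
\begin{equation}\label{e:phipsi}
\phi(n):=f(n,0)=J(n)+A_n(n),\qquad\psi(n):=f(0,n)=J(n)+B_n(n).
\end{equation}
Note that $\hat\psi=\psi$.

There is also a version of $J$ inside a rectangle. For $n=a+b+k\le p$, put
\begin{equation}\label{e:Jloc}
\begin{split}
J_{a,b}(k)&:=f(a+k,b)-f(a,b)-A_n[a,a+k]\\
&\phantom{:}=f(a,b+k)-f(a,b)-B_n[b,b+k].
\end{split}
\end{equation}
The two expressions agree by \eqref{e:chain}. Evaluate $J(n)$ at $(a+k,b)$ and $J(n-k)$ at $(a,b)$. By \eqref{e:mono},
\begin{equation}\label{e:incr}
\begin{split}
J[n-k,n]&=J_{a,b}(k)+\big(A_{n-k}(a)-A_n(a)\big)+\big(B_{n-k}(b)-B_n(b)\big)\\
&\ge J_{a,b}(k).
\end{split}
\end{equation}
So a single increment of $J$ controls all the rectangles of width $\Delta^{n-k}$, whatever their length.

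\subsection{Rescaling a rectangle}
The next lemma realises the numbers above by a configuration of points and lines. We may need more incidences than the original ones, and we obtain them by following paths through rectangles of different shapes.

\begin{lemma}\label{l:paths}
Let $n=a+b+k\le p$ with $k\ge1$, and let $\delta:=\Delta^k$. To each value $\mathbf w$ of $W_{a,b}$ one can associate a non-empty set of lines $L\subset[0,1)^2\cap\delta\Z^2$, and sets $X(\lambda)\subset[0,1)\cap\delta\Z$ for $\lambda\in L$, with the following properties for $0\le i\le k$.
\begin{itemize}
\item[(i)] Each dyadic $\Delta^i$-square contains $\lessapprox\Delta^{f(a,b+i)-f(a,b)}|L|$ elements of $L$.
\item[(ii)] $|X(\lambda)|\approx\Delta^{-A_n[a,a+k]}$, and each dyadic $\Delta^i$-interval contains $\lessapprox\Delta^{A_n[a,a+i]}|X(\lambda)|$ elements of $X(\lambda)$.
\item[(iii)] The set $P:=\{(x,\lambda(x)):\lambda\in L,\ x\in X(\lambda)\}$ satisfies
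\[ |P|_\delta\lessapprox\Delta^{-J_{a,b}(k)-A_n[a,a+k]}. \]
\item[(iv)] There are $\gtrapprox\Delta^{-B_n[b,b+k]}$ lines in $L$, with distinct slopes, passing within $O(\delta)$ of a common point.
\end{itemize}
If $a=0$, then $L$ is the same for $(z,\ell)$ and $(\hat z,\ell)$.
\end{lemma}

\begin{proof}
For $0\le i\le k$, let $\mathcal V_i$ be the set of values of $W_{a+i,b+k-i}$ which extend $\mathbf w$. Join an element of $\mathcal V_i$ to an element of $\mathcal V_{i+1}$ if they occur together. Each element of $\mathcal V_i$ has $\approx\Delta^{-A_n[a+i,a+i+1]}$ neighbours in $\mathcal V_{i+1}$. Each element of $\mathcal V_{i+1}$ has $\approx\Delta^{-B_n[b+k-i-1,b+k-i]}$ neighbours in $\mathcal V_i$.

Consider a path $v_0,\dots,v_k$ with $v_i\in\mathcal V_i$. Let $(\xi_i,\mu_i,y_i)$ be the value of $w_{a+i,b+k-i}$ recorded in $v_i$. Comparing consecutive vertices, we see that $\xi_i=[\xi_k]_{a+i}$ and $\mu_i=[\mu_0]_{b+k-i}$. An outcome realising both $v_i$ and $v_{i+1}$ has slope $\mu_0+O(\Delta^{b+k-i})$, and $|\xi_{i+1}-\xi_i|\le\Delta^{a+i}$. Hence $y_{i+1}=y_i+\mu_0(\xi_{i+1}-\xi_i)+O(\Delta^n)$. Summing over $i$,
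\begin{equation}\label{e:incident}
y_k=y_0+\mu_0(\xi_k-\xi_0)+O(\Delta^n).
\end{equation}

Let $(\xi,\mu,y_*)$ be the value of $w_{a,b}$ recorded in $\mathbf w$, so that $\xi_0=\xi$. Consider the affine map
\[ S(x,y):=\big(\Delta^{-a}(x-\xi),\ \Delta^{-a-b}(y-y_*-\mu(x-\xi))\big). \]
It sends the line $y=y_0+\mu_0(x-\xi)$ to the line
\[ \lambda(v_0):=\big(\Delta^{-b}(\mu_0-\mu),\ \Delta^{-a-b}(y_0-y_*)\big)\in[0,1)^2\cap\delta\Z^2. \]
Let $L:=\{\lambda(v_0):v_0\in\mathcal V_0\}$. If $a=0$, this set depends only on $W_{0,n}$. The dyadic $\Delta^i$-squares meeting $L$ correspond to values of $w_{a,b+i}$. Thus (i) follows from (D1) and uniformity.

For each $\lambda\in L$, choose one $v_0$ with $\lambda(v_0)=\lambda$. Let $X(\lambda)$ be the set of numbers $\Delta^{-a}(\xi_k-\xi)$ arising from paths which start at $v_0$. There are $\approx\Delta^{-A_n[a,a+k]}$ such paths, and each initial segment $v_0,\dots,v_i$ has $\approx\Delta^{-A_n[a+i,a+k]}$ continuations. By (D2), there are only $O(1)$ initial segments with a given $\xi_i$. This proves (ii).

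By \eqref{e:incident}, every point of $P$ is within $O(\delta)$ of $S(\xi_k,y_k)$ for some $v_k\in\mathcal V_k$. Since $|\mathcal V_k|\approx\Delta^{f(a,b)-f(a+k,b)}$, this gives (iii).

Finally, fix $v_k$. There are $\approx\Delta^{-B_n[b,b+k]}$ paths ending at $v_k$, and by (D2) only $O(1)$ of them have a given $\mu_0$. By \eqref{e:incident}, all the corresponding lines pass within $O(\delta)$ of $S(\xi_k,y_k)$. This proves (iv).
\end{proof}

Properties (ii) and (iii) show that $J_{a,b}(k)\ge0$. So $J$ is non-decreasing by \eqref{e:incr}, and $J\ge J(0)=0$. The next lemma is a bush argument which links the two random points.

\begin{lemma}\label{l:bush}
If $0\le c\le n\le p$, $n\geq 1$ and $A_n(1)>0$, then $\hat B_n[c,n]\le J[c,n]+1$.
\end{lemma}

\begin{proof}
We may assume that $k:=n-c\ge1$. Apply Lemma \ref{l:paths} with $(a,b)=(0,c)$ to both pairs, using the same $\mathbf w$. Property (iv) for $(\hat z,\ell)$ gives $\gtrapprox\Delta^{-\hat B_n[c,n]}$ lines of $L$ with $\delta$-separated slopes, passing within $O(\delta)$ of a point $(x_*,y_*)$.

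Let $X(\lambda)$ and $P$ be the sets associated with $(z,\ell)$. By (ii) and $A_n(1)>0$, at least half of the points $x\in X(\lambda)$ satisfy $|x-x_*|\ge\Delta$. A $\delta$-square containing such a point $(x,\lambda(x))$ meets $O(\Delta^{-1})$ of our lines. Therefore
\[ |P|_\delta\gtrapprox\Delta^{1-\hat B_n[c,n]-A_n(k)}. \]
By (iii) we get $J_{0,c}(k)\ge\hat B_n[c,n]-1$, and \eqref{e:incr} finishes the proof.
\end{proof}

We next iterate Theorem \ref{t:RW} to obtain an estimate which treats points and lines symmetrically.

\begin{lemma}\label{l:local}
Let $s_1,s_2>0$ and $0\le\sigma<\min\{1,s_1+s_2\}$. There is $C=C(s_1,s_2,\sigma)$ with the following property. If $n=a+b+k\le p$ and
\begin{equation}\label{e:super}
A_n[a,a+i]\ge s_1i,\qquad B_n[b,b+i]\ge s_2i,\qquad0\le i\le k,
\end{equation}
then $J_{a,b}(k)\ge\sigma k-C$.
\end{lemma}

\begin{proof}
We may assume that $s_1,s_2\le1$, since otherwise \eqref{e:super} forces $k=0$. The statement is true for $\sigma=0$. Suppose that it holds for some $\sigma<\min\{1,s_1+s_2\}$, with constant $C$. We show that it then holds for every exponent smaller than
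\[ g(\sigma):=\min\{\sigma+s_2,\ \tfrac12(s_1+s_2+\sigma),\ 1\}. \]
This suffices, because $g$ is continuous and $g(\sigma)>\sigma$ on $[0,\min\{1,s_1+s_2\})$.

Assume \eqref{e:super}. By \eqref{e:mono}, it remains valid when $k$ is replaced by any $i\le k$, and $n$ by $a+b+i$. Hence \eqref{e:Jloc} gives
\[ f(a,b+i)-f(a,b)=J_{a,b}(i)+B_{a+b+i}[b,b+i]\ge(\sigma+s_2)i-C. \]
For small $\Delta$, the set $L$ in Lemma \ref{l:paths} is therefore a $(\Delta^k,\sigma+s_2,\Delta^{-C-3})$-set, and each $X(\lambda)$ is a $(\Delta^k,s_1,\Delta^{-2})$-set.

Given $\epsilon>0$, let $\eta$ be provided by Theorem \ref{t:RW} for the exponents $s_1$ and $\sigma+s_2$. If $k\ge(C+3)/\eta$, that theorem and Lemma \ref{l:paths}(ii)--(iii) give $J_{a,b}(k)\ge(g(\sigma)-\epsilon)k$. Smaller values of $k$ are absorbed in the new constant, since $J_{a,b}(k)\ge0$.
\end{proof}

\subsection{The main estimate}
We now combine the rectangles of all shapes. No non-concentration is assumed in the next proposition.

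\begin{proposition}\label{p:key}
For $\rho\in(0,1)$ and $\epsilon>0$ there is $C=C(\rho,\epsilon)$ with the following property. Let $n\le p$, and assume that
\begin{equation}\label{e:back}
J[c,n]\le\rho(n-c),\qquad0\le c\le n.
\end{equation}
Then there are integers $0\le a\le r\le n$ such that $A_n(a)\le\epsilon a$ and
\begin{equation}\label{e:key}
A_n(r)+B_n(n-a)\le\rho(r-a)+2\epsilon n+C.
\end{equation}
\end{proposition}

\begin{proof}
Write $A=A_n$, $B=B_n$ and $q:=\lceil\rho/\epsilon\rceil$. For $1\le j\le q$, let $a_j$ be the largest minimiser of $A(i)-j\epsilon i$ over $i\in\{0,\dots,n\}$. Put $a_{q+1}:=n$. Then $a_1\le\dots\le a_{q+1}$, and minimality gives $A(a_1)\le\epsilon a_1$ as well as
\begin{align}
A[a_j,a_j+i]&\ge j\epsilon i,&&0\le i\le n-a_j,\quad j\le q,\label{e:Alow}\\
A[a_j,a_{j+1}]&\le(j+1)\epsilon(a_{j+1}-a_j),&&j<q.\label{e:Aup}
\end{align}

Fix $j\le q$ and set $\beta_j:=\max\{\rho-j\epsilon,0\}+\epsilon$. We claim that
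\begin{equation}\label{e:Bup}
B[n-a_{j+1},n-a_j]\le\beta_j(a_{j+1}-a_j)+C',
\end{equation}
where $C'$ depends only on $\rho$ and $\epsilon$. Let $b$ minimise $B(i)-\beta_ji$ over the integers $i\in[n-a_{j+1},n-a_j]$, and let $k:=n-a_j-b$. Then $B[b,b+i]\ge\beta_ji$ for $0\le i\le k$. Together with \eqref{e:Alow}, this is the hypothesis \eqref{e:super} at $(a_j,b)$, with $s_1=j\epsilon$ and $s_2=\beta_j$.

Since $s_1+s_2\ge\rho+\epsilon$, we may apply Lemma \ref{l:local} with some $\sigma>\rho$. By \eqref{e:back} and \eqref{e:incr},
\[ \rho k\ge J[n-k,n]\ge J_{a_j,b}(k)\ge\sigma k-C. \]
Thus $k\le C'$, and so $B[b,n-a_j]\le C'$. The choice of $b$ also gives $B[n-a_{j+1},b]\le\beta_j(a_{j+1}-a_j)$. This proves \eqref{e:Bup}.

Take $a:=a_1$ and $r:=a_q$. For $j<q$ we have $(j+1)\epsilon+\beta_j=\rho+2\epsilon$, while $\beta_q=\epsilon$. Adding up \eqref{e:Aup} and \eqref{e:Bup}, we obtain
\[ A(r)+B(n-a)\le\epsilon a+(\rho+2\epsilon)(r-a)+\epsilon(n-r)+qC', \]
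which implies \eqref{e:key}.
\end{proof}

\section{Application to heavy lines}

Given a large heavy part, we pick $\hat z$ at random from it, and then pick $z$ from the heavy slice through $\hat z$. The next lemma records what this gives.

\begin{lemma}\label{l:disc}
Let $K$ be the union of bounded sets $K_1\subset K_2\subset\dots$. Let $0<s'<s\le1$, $u\in(0,1]$ and $h>0$, and assume that
\[ \mathcal H^u(\{e\in S^1:\Hd H(K,e,s)>h\})>0. \]
Then some $K_j$ has a similar copy $K'\subset[0,1)^2$ with the following property. For every $p$ and every sequence $\Delta\to0$, after passing to a subsequence, the limits
\[ \chi(n):=\lim_{\Delta\to0}\frac{\log|K'|_{\Delta^n}}{\log(1/\Delta)},\qquad0\le n\le p, \]
exist, and there are random variables as in Section \ref{s:inc} such that for $0\le r\le n\le p$:
\begin{itemize}
\item[(a)] $A_n(r)\ge s'r$;
\item[(b)] $\psi(n)+\hat A_n(r)\ge un+hr$;
\item[(c)] $\phi(n)\le\chi(n)$ and $\hat\phi(n)\le\chi(n)$;
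\item[(d)] if $K'$ is sub-uniformly distributed, then $\chi-\phi$ is non-decreasing.
\end{itemize}
\end{lemma}

\begin{proof}
The sets
\[ H_j(e):=\{z\in K_j:\mathcal H^{s'}_\infty(K_j\cap\ell_{e,z})\ge1/j\} \]
increase with $j$ and cover $H(K,e,s)$. By countable subadditivity, there is $j$ such that $\mathcal H^h_\infty(H_j(e))\ge1/j$ for all $e$ in a set $E$ with $\mathcal H^u_\infty(E)>0$. After shrinking $E$ and applying a similarity, we may assume that $K':=K_j\subset[0,1)^2$ and that the directions in $E$ have slopes in $[0,1)$.

Apply the discrete Frostman lemma three times at scale $\Delta^p$. First choose a random $e\in E$, with slope $m$. Then choose $\hat z\in H_j(e)$, and put $\ell:=\ell_{e,\hat z}$. Finally choose $z\in K'\cap\ell$. For dyadic $\Delta^n$-intervals $I$, dyadic $\Delta^r$-intervals $I'$ and dyadic $\Delta^r$-squares $Q$, we get
\begin{equation}\label{e:frost}
\PP(x\in I'\mid\ell)\lesssim\Delta^{s'r},\qquad\PP(m\in I,\ \hat z\in Q)\lesssim\Delta^{un+hr}.
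\end{equation}

By (D3) and the chain rule,
\[ A_n(r)=\sum_{a<r}\HH(x_{a+1}\mid W_{a,n-a})\ge\sum_{a<r}\HH(x_{a+1}\mid x_a,W_{0,n})=\HH(x_r\mid W_{0,n}). \]
The numbers $q_V$ in Lemma \ref{l:unif} are comparable to the original probabilities. So the first bound in \eqref{e:frost} gives $\HH(x_r\mid W_{0,n})\ge s'r$, which proves (a).

In the same way, $\psi(n)+\hat A_n(r)\ge\HH(\hat x_r,W_{0,n})$. A value of $(\hat x_r,W_{0,n})$ confines $m$ to one $\Delta^n$-interval and $\hat z$ to $O(1)$ squares of side $\Delta^r$. Thus (b) follows from the second bound in \eqref{e:frost}.

Property (c) follows from (D3), since $z,\hat z\in K'$. If $K'$ is sub-uniformly distributed, (D3) also gives $\phi[n,n+1]=\HH(W_{n+1,0}\mid W_{n,0})\le\chi[n,n+1]$. This is (d).
\end{proof}

In both proofs below we may assume that $s\le t$, since otherwise the heavy parts are empty.

\begin{proof}[Proof of Theorem \ref{t:main}]
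It is enough to prove the second statement. If it fails, the hypothesis of Lemma \ref{l:disc} holds for some $h>\max\{2t-2s-u,0\}$. Choose $t'>t$, $s'\in(0,s)$ and $\rho>t'-s'$ so that
\[ \gamma:=\min\{u-\rho,\ u+h-2\rho\}>0. \]
In particular $0<\rho<1$.

Under either hypothesis, $K$ is an increasing union of bounded sets with $\Ld K_j<t'$. In the packing case, we use that packing dimension equals modified upper box dimension. Let $K'$ be given by Lemma \ref{l:disc}. Fix $0<\epsilon<\min\{s',\gamma/4\}$, and let $p$ be large. The definition of $\Ld$, with $\theta=1/p$, provides a sequence $\Delta\to0$ for which $\chi(n)\le t'n$ for all $n\le p$. By \eqref{e:phipsi}, (a) and (c),
\begin{equation}\label{e:Jup}
J(n)\le(t'-s')n\le\rho n,\qquad0\le n\le p.
\end{equation}

Now fix $n\le p$ minimising $\min\{J(n),\hat J(n)\}-\rho n$, and let $-M$ be the minimum value. Thus
\begin{equation}\label{e:Jlow}
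J(c)\ge\rho c-M,\qquad\hat J(c)\ge\rho c-M,\qquad0\le c\le p.
\end{equation}
Since $J,\hat J\ge0$, \eqref{e:Jup} shows that $n\ge M\ge(\rho-t'+s')p$. So $n$ is large. Whichever of $J$ and $\hat J$ attains the minimum satisfies \eqref{e:back}. Write $\mathcal E:=2\epsilon n+C$, with $C$ from Proposition \ref{p:key}. We will show in both cases that
\begin{equation}\label{e:goal}
\gamma n\le\mathcal E+1,
\end{equation}
which is false for large $p$.

\subsubsection*{The case $J(n)=\rho n-M$}
Apply Proposition \ref{p:key} to $(z,\ell)$. Since $s'a\le A_n(a)\le\epsilon a$, we have $a=0$. So \eqref{e:key} and (a) give $B_n(n)\le(\rho-s')r+\mathcal E$, and hence
\[ \psi(n)\le\rho n-M+(\rho-s')r+\mathcal E. \]
If $\rho\le s'$, then \eqref{e:goal} follows, because $\psi(n)\ge un$ by (b). Otherwise we may replace $r$ by $n$ in this bound. By (c) and \eqref{e:Jlow},
\[ \hat A_n(n)=\hat\phi(n)-\hat J(n)\le t'n-\rho n+M. \]
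Adding the two estimates and using (b), we get
\[ (u+h)n\le(\rho+t'-s')n+\mathcal E\le2\rho n+\mathcal E. \]
This implies \eqref{e:goal}.

\subsubsection*{The case $\hat J(n)=\rho n-M$}
Apply Proposition \ref{p:key} to $(\hat z,\ell)$. It gives $a\le r\le n$ with
\[ \hat A_n(r)+\hat B_n(n-a)\le\rho(r-a)+\mathcal E. \]
This time $a$ may be large, so we also need to control $\hat B_n[n-a,n]$. By Lemma \ref{l:bush}, \eqref{e:Jup} and \eqref{e:Jlow},
\[ \hat B_n[n-a,n]\le J(n)-J(n-a)+1\le\rho a+M+1. \]
Since $\psi(n)=\hat J(n)+\hat B_n(n)$, property (b) now yields
\[ un+hr\le\hat J(n)+\hat B_n(n)+\hat A_n(r)\le\rho n+\rho r+\mathcal E+1. \]
The expression $(u-\rho)n+(h-\rho)r$ is affine in $r$, and it is at least $\gamma n$ at both $r=0$ and $r=n$. So \eqref{e:goal} holds again.
\end{proof}

For a general sub-uniformly distributed set, \eqref{e:Jup} is only available at $n=p$. We will therefore use a separate extremal scale for each of the two random points.

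\begin{proof}[Proof of Theorem \ref{t:sub}]
If the theorem fails, the hypothesis of Lemma \ref{l:disc} holds with $u=1$, $K_j=K$ and some $h\in(0,1)$ satisfying $3h>4(t-s)-1$. Choose $t'>t$, $s'\in(0,s)$ and $\rho\in(t'-s',1)$ with $3h>4\rho-1$. Put $\sigma:=(1+h)/2<1$. Then
\begin{equation}\label{e:param}
3\sigma>2\rho+1,\qquad\sigma>\rho,\qquad h>2\rho-1.
\end{equation}
Let $\epsilon\in(0,s')$ be small and $p$ large. The lower box dimension of $K$ is $t$, so we can choose the sequence $\Delta\to0$ with $\chi(p)\le t'p$.

\subsubsection*{The heavy slices}
Consider the function
\[ G(n):=\chi(n)-A_n(n)=J(n)+\chi(n)-\phi(n). \]
It satisfies $G\ge J\ge0$, $G(0)=0$ and $G(p)\le(t'-s')p$. Fix $n\le p$ minimising $G(n)-\rho n$. Then $n\ge(\rho-t'+s')p$ and $J(n)\le G(n)\le\rho n$. By (d),
\[ J[c,n]\le G[c,n]\le\rho(n-c),\qquad0\le c\le n. \]
Write $\mathcal E:=2\epsilon n+\max\{C(\rho,\epsilon),C(\sigma,\epsilon)\}$. Proposition \ref{p:key} applies, with $a=0$ as before. It gives $r\le n$ such that $A_n(r)+B_n(n)\le\rho r+\mathcal E$. Since $A_n[r,n]\le n-r$, we obtain
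\begin{equation}\label{e:sum}
\begin{split}
\chi(n)+\psi(n)&=G(n)+J(n)+A_n(n)+B_n(n)\\
&\le(2\rho+1)n-(1-\rho)r+\mathcal E.
\end{split}
\end{equation}
Using \eqref{e:param}, we also obtain
\begin{equation}\label{e:excess}
\psi(n)-n\le\rho r-(1-\rho)n+\mathcal E\le(2\rho-1)r+\mathcal E\le hr+\mathcal E.
\end{equation}

\subsubsection*{The heavy part}
Let $n'$ minimise $\hat J(n')-\sigma n'$ over $\{0,\dots,n\}$. Apply Proposition \ref{p:key} to $(\hat z,\ell)$ at $n'$, with $\sigma$ in place of $\rho$. It gives $a'\le r'\le n'$ with $\hat A_{n'}(a')\le\epsilon a'$ and
\[ \hat A_{n'}(r')+\hat B_{n'}(n'-a')\le\sigma(r'-a')+\mathcal E. \]
From (b) and the trivial bound $\hat B_{n'}[n'-a',n']\le a'$, we get
\[ n'+hr'\le\hat J(n')+\sigma r'+(1-\sigma)a'+\mathcal E. \]
Since $\sigma-h=1-\sigma$ and $r'\le n'$, it follows that
\[ \hat J(n)-\sigma n\ge\hat J(n')-\sigma n'\ge-(1-\sigma)a'-\mathcal E. \]
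To bound $a'$, combine (b) at the scale $n$ with \eqref{e:mono} and \eqref{e:excess}:
\[ ha'\le\psi(n)-n+\hat A_n(a')\le hr+\mathcal E+\epsilon a'\le hr+2\mathcal E. \]
Consequently
\begin{equation}\label{e:hatJ}
\hat J(n)\ge\sigma n-(1-\sigma)r-(1+2/h)\mathcal E.
\end{equation}

\subsubsection*{Conclusion of the proof}
By (b) and (c),
\[ 2\sigma n\le\psi(n)+\hat A_n(n)\le\psi(n)+\chi(n)-\hat J(n). \]
Inserting \eqref{e:sum} and \eqref{e:hatJ} gives
\[ (3\sigma-2\rho-1)n+(\sigma-\rho)r\le(2+2/h)\mathcal E. \]
By \eqref{e:param}, this is false if $\epsilon$ is small enough and $p$ is large enough.
\end{proof}

\section{Sharpness examples}

We prove Theorem \ref{t:example}. The construction is a binary-digit version of the usual grid example for the Szemer\'edi--Trotter theorem, which underlies the sharpness examples in \cite{Wolff,DOW}. A projective map at the end spreads the lines over a positive measure set of directions.

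Put $\rho:=t-s$ and $v:=\rho-s$. The hypotheses say that $s>0$, $\rho<1$ and $\rho+v>1$. In particular $s,v,\rho\in(0,1)$.

\subsection{The sets of digits}
Let $L_0:=100$, $N_j:=2^jL_{j-1}$ and $L_j:=4^jN_j$, and write $I_j:=[2^jN_j,L_j]$. For $\sigma\in(0,1)$, define
\[ D(\sigma):=\bigcup_{j\ge1}\big\{i\in\N:L_{j-1}<i\le L_j,\ i\in N_j\Z+(0,\sigma N_j]\big\}. \]
We call $D\subset\N$ \emph{$\sigma$-good} if the ratio $|D\cap[1,i]|/i$ has lower limit $\sigma$, and tends to $\sigma$ as $i\to\infty$ within $\bigcup_jI_j$.

The set $D(\sigma)$ is $\sigma$-good. The convergence on the intervals $I_j$ is clear. For $jL_{j-1}\le i\le L_j$, the ratio is at least $\sigma-o(1)$, because the chosen integers come first in each period. For $L_{j-1}<i<jL_{j-1}$ and large $j$, the set $D(\sigma)$ contains every integer in $(L_{j-1},i]$, so the same lower bound holds.

To leave room for carries, put
\begin{align*}
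F_0&:=(D(s)+D(v))\cup D(\rho),\\
F&:=\{i\in\N:c-3\log_2c\le i\le c\text{ for some }c\in F_0\}.
\end{align*}
We check that $F$ is $\rho$-good. It contains $D(\rho)$, so only an upper bound on the intervals $I_j$ is needed. Since $s+v=\rho$, every $c\in F_0\cap[1,L_j]$ lies in $N_j\Z+(0,\rho N_j+2L_{j-1}]$. Passing from $F_0$ to $F$ adds $O(\log L_j)$ integers to each period. The required bound follows from $L_{j-1}+\log L_j=o(N_j)$.

For $D\subset\N$, let
\[ \Sigma(D):=\Big\{\sum_{i\in D}\varepsilon_i2^{-i}:\varepsilon_i\in\{0,1\}\Big\}. \]
The $2^{-n}$-covering number of this compact set is comparable to $2^{|D\cap[1,n]|}$. Its part in a dyadic $2^{-n}$-interval has $2^{-n'}$-covering number $\lesssim2^{|D\cap(n,n']|}$ for $n'\geq n$. So these sets and their products are sub-uniformly distributed, and their Hausdorff and lower box dimensions agree. Define
\[ X:=\Sigma(D(s)),\qquad K_0:=X\times\Sigma(F),\qquad\Lambda:=\Sigma(D(v))\times\Sigma(D(\rho)). \]
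Then $\Hd X=s$, $\Hd K_0=t$ and $\Hd\Lambda=\rho+v$. The ratio of the endpoints of $I_j$ tends to infinity, so also $\Ld K_0=t$.

\begin{lemma}\label{l:carry}
If $(m,b)\in\Lambda$ and $x\in X$, then $(x,mx+b)\in K_0$.
\end{lemma}

\begin{proof}
Multiplying out the binary expansions gives $mx+b=\sum_{c\in F_0}n_c2^{-c}$, with integers $0\le n_c\le c$. All $c\in F_0$ exceed $100$, so the sum is less than $1$.

Let $i\in\N\setminus F$. Every $c\in F_0$ with $c\ge i$ satisfies $2^{-c}<2^{-i}c^{-3}$. The terms with $c\ge i$ therefore add up to less than $2^{-i}$. The other terms are multiples of $2^{-(i-1)}$. Hence the $i$th binary digit of $mx+b$ is zero.
\end{proof}

\subsection{The set $K$}
For every rational $\tau\in(1,\rho+v)$, apply Theorem \ref{t:mar} to a compact subset of $\Lambda$ with positive and finite $\mathcal H^\tau$ measure. We find one number $x_0\in[-2,-1]$ such that, for each of these $\tau$, the set
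\[ M_y:=\{m:(m,y-mx_0)\in\Lambda\} \]
has dimension at least $\tau-1$ for a positive measure set of $y\in\R$. Let
\[ \Pi(x,y):=\Big(\frac1{x-x_0},\frac y{x-x_0}\Big),\qquad K:=\Pi(K_0). \]
The map $\Pi$ is bi-Lipschitz on $[0,1]^2$. Hence $K$ is compact and sub-uniformly distributed, and $\Hd K=\Ld K=t$.

Put $X':=\{1/(x-x_0):x\in X\}$, so that $\Hd X'=s$. If $m\in M_y$ and $x\in X$, then $(x,y+m(x-x_0))\in K_0$ by Lemma \ref{l:carry}. Applying $\Pi$, we find
\[ \{(\xi,y\xi+m):\xi\in X',\ m\in M_y\}\subset K. \]
For fixed $m$, these points form an $s$-dimensional subset of a line with slope $y$. So the whole displayed set lies in $H(K,e,s)$, where $e$ is the direction with slope $y$. It is the image of $X'\times M_y$ under an invertible linear map, and thus has dimension at least $s+\Hd M_y$.

It follows that $\mathfrak h(K,s)\ge s+\tau-1$. Letting $\tau\nearrow\rho+v$ gives $\mathfrak h(K,s)\ge2t-2s-1$. Theorem \ref{t:main} supplies the opposite inequality, and the proof of Theorem \ref{t:example} is complete. \qed

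\end{document}
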